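# PBWD bases and shuffle realizations of Lusztig's quantum loop algebras in all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra $\mathfrak g$ and every convex order on its positive roots, we construct PBWD bases of $U_v^>(L\mathfrak g)$ and of its Lusztig form over $\mathbb Z[v^{\pm1}]$. We describe the Lusztig form inside the shuffle algebra by explicit divisibility conditions. We also prove the shuffle isomorphism in every characteristic and at all roots of unity apart from a few small orders. The proofs are uniform in the type and rest on a reflection isomorphism for shuffle algebras.

## 1. Results

### Setting

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ ($i\in I$), Cartan matrix $(a_{ij})$ and positive roots $\Delta^+$. Short roots have $(\alpha,\alpha)=2$. Let $d\in\{1,2,3\}$ be the maximum of $(\alpha,\alpha)/2$. Put
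$$A=\mathbb Z[v^{\pm1}],\qquad K=\mathbb Q(v),\qquad v_\beta=v^{(\beta,\beta)/2},\qquad v_i=v_{\alpha_i}.$$

A *configuration* of degree $\gamma=\sum\gamma_i\alpha_i$ is a multiset with $\gamma_i$ entries of colour $i$. Let $V_\gamma$ be the ring of Laurent polynomials over $A$ in such a configuration, symmetric in each colour. For $x,y$ of colours $i,j$ set
$$\zeta(x,y)=\begin{cases}(x-v_i^{-2}y)/(x-y)& i=j,\\ \pm(x-v^{-(\alpha_i,\alpha_j)}y)& a_{ij}<0,\\ 1& a_{ij}=0.\end{cases}$$
The sign is $+$ if $i<j$ and $-$ if $i>j$, for a fixed order on $I$. Extend $\zeta$ bimultiplicatively to configurations. Then $V=\bigoplus V_\gamma$ is an algebra under
$$(f*g)(X)=\sum_{X=X'\sqcup X''}f(X')\,g(X'')\,\zeta(X',X'').$$
This is the Feigin–Odesskii product, written in terms of numerators. The *loop degree* of $f$ is its degree minus the number of pairs of variables of adjacent colours.

Let $\Bbbk$ be a field that is an $A$-algebra. The subalgebra $S_\Bbbk\subset V\otimes_A\Bbbk$ consists of the functions vanishing on all configurations that contain a *wheel*. A wheel is an entry $y$ of colour $j$ together with entries $v_i^{a}y,v_i^{a-2}y,\dots,v_i^{-a}y$ of colour $i$, where $a=-a_{ij}>0$.

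By [NT1], $e_{i,r}\mapsto x^r\in V_{\alpha_i}$ identifies the Drinfeld positive half $U_v^>(L\mathfrak g)$ with $S_K$. The *Lusztig form* $U\subset S_K$ is the $A$-algebra generated by the divided powers $e_{i,r}^{(n)}=e_{i,r}^n/[n]_{v_i}!$.

### Previous results

- Tsymbaliuk [T] proved the shuffle isomorphism in type $A$. For the lexicographic order on roots he constructed PBWD bases from arbitrary iterated commutators, and he described the integral forms.
- Neguţ and Tsymbaliuk [NT1] proved the shuffle isomorphism in all finite types for a generic parameter. They constructed particular PBW bases over $K$ from Lyndon loop words; see also [KKMT]. Super and twisted versions of the isomorphism are in [NT3, NW].
- Hu and Tsymbaliuk [HT1, HT2] extended the PBWD bases and the description of $U$ to types $B,C,D,G_2$. They work type by type, with one specific convex order. Chang, Hu and Hu [CHH] treated modular Yangians of classical type.
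- Neguţ and Tsymbaliuk [NT2] predicted specialization maps for all convex orders. They constructed them in types $ADE$ for Auslander–Reiten orders.

### New results

Fix **any** convex order $\beta_1<\dots<\beta_\ell$ on $\Delta^+$. For each root fix any total order on $\mathbb Z$, and order $\Delta^+\times\mathbb Z$ lexicographically.

**Theorem A (PBWD bases).**

(a) For each $(\beta,r)$, let $e_\beta(r)$ be an iterated commutator $[x,y]_\lambda=xy-\lambda yx$ of generators $e_{i_1,r_1},\dots,e_{i_m,r_m}$ with $\sum r_s=r$. The bracketing and the parameters $\lambda\in v^{\mathbb Z}$ are arbitrary, provided the same bracketing of Chevalley generators is a nonzero vector of $\mathfrak g_\beta$. Then the ordered monomials in the $e_\beta(r)$ form a $K$-basis of $U_v^>(L\mathfrak g)$.

(b) Let $E_\beta$ be Lusztig's root vector for the convex order, written in the $e_{i,0}$. For each $(\beta,r)$, obtain $e_\beta(r)$ by replacing each $e_{i,0}$ with $e_{i,r_i}$, where the $r_i$ are any integers giving loop degree $r$. Then the ordered products of the divided powers $e_\beta(r)^n/[n]_{v_\beta}!$ form an $A$-basis of $U$.

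To describe $U$, order the variables of $f$ as $z_1,z_2,\dots$ and put
$$\omega(f)=f\Big/\prod_{a<b}\zeta(z_a,z_b).$$
We recursively define an ordering of a block of variables of degree $\beta$, an operation $\operatorname{Res}_\beta$ that eliminates all but the first of them, and a constant $c_\beta$.

For simple $\beta$, $\operatorname{Res}_\beta$ is the identity and $c_\beta=1$. Otherwise let $\alpha$ be the largest root such that $\alpha<\beta$ and $\alpha'=\beta-\alpha\in\Delta^+$. Order the block as an $\alpha$-block followed by an $\alpha'$-block, with first variables $y$ and $y'$. Put
$$\operatorname{Res}_\beta(\cdot)=\operatorname*{Res}_{y'=v^{k_\beta}y}\big(\operatorname{Res}_\alpha\otimes\operatorname{Res}_{\alpha'}\big)(\cdot)\,\frac{dy'}{y'},\qquad c_\beta=c_\alpha c_{\alpha'}\big(1-v^{2(\nu-(\alpha,\alpha'))}\big).$$
Here $\nu$ is the largest integer such that $\alpha-\nu\alpha'$ is a root, and $k_\beta$ is specified in part (a) below.

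For a Kostant partition $\mathbf n=(n_1,\dots,n_\ell)$ of $\gamma=\sum n_p\beta_p$, split the variables into consecutive blocks: $n_1$ of degree $\beta_1$, then $n_2$ of degree $\beta_2$, and so on. Let $\operatorname{Res}_{\mathbf n}$ apply $\operatorname{Res}_\beta$ in each block, leaving variables $y_1,y_2,\dots$.

**Theorem B (the Lusztig form).**

(a) There is a unique integer $k_\beta$ such that, for all $f\in S_{K,\beta}$, the function $(y'-v^{k_\beta}y)(\operatorname{Res}_\alpha\otimes\operatorname{Res}_{\alpha'})\omega(f)$ is a Laurent polynomial. Up to scaling, $\operatorname{Res}_\beta$ is taken at the explicit configuration $X_\beta$ of (4.1).

(b) An element $f\in S_{K,\gamma}$ lies in $U$ if and only if, for every Kostant partition $\mathbf n$ of $\gamma$,
$$\operatorname{Res}_{\mathbf n}\omega(f)\in\prod_p c_{\beta_p}^{n_p}\cdot A\big[y_s^{\pm1},\,(y_s-v^ky_u)^{-1}: s\ne u,\ k\in\mathbb Z\big].$$

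**Theorem C (roots of unity, any characteristic).** Let $\Bbbk$ be any field, and specialize $v$ to $q\in\Bbbk^\times$.

(a) If $q^{2s}\ne1$ for $1\le s\le d$, then $U\otimes_A\Bbbk\to S_\Bbbk$ is injective.

(b) If $q^{2s}\ne1$ for $1\le s\le 2d$, then it is an isomorphism.

**Corollary D.** In types $ADE$, an element $f\in S_K\cap V$ lies in $U$ if and only if the following holds for $q=\pm1$ and every configuration $X$ in $\mathbb C^\times$. As a function of $v$ and its variables, $f$ vanishes at $(q,X)$ to order at least the number of pairs $\{x,x'\}$ in $X$ of adjacent colours with $x=qx'$.

To my knowledge, the integral results are new in types $E_6,E_7,E_8,F_4$, and the freedom to choose the convex order is new already in type $A$. I know of no earlier version of Theorem C(b) at roots of unity in rank at least two.

Theorem C needs some hypothesis on $q$. In type $A_2$ with $q^2=1$, the image in degree $\alpha_1+\alpha_2$ is the proper ideal $(x_1-qx_2)$. I do not claim that the bound $2d$ is optimal. The RTT forms, superalgebras and Yangians of [T] are not treated here.

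**Sources of ideas.** Triangular specialization maps and reduction to rank one come from [T], and residues along minimal pairs from [NT2]. Cuspidal quotients follow the theory of KLR algebras [BKM]. Our reflection is a shuffle analogue of Lusztig's braid operators [L] and of reflection functors on cohomological Hall algebras [DPSSV]. On configurations it is Chari's braid action [C].

## 2. Restriction to strings

We use the rank one computation of [T, §3.2.1]. One has
$$e_{i,r}^{(n)}=v_i^{-n(n-1)/2}(x_1\cdots x_n)^r.$$
For any total order on $\mathbb Z$, an ordered product of these elements is a unit times a monomial symmetric function, plus lower terms in dominance order. Hence these ordered products form an $A$-basis of $\bigoplus_nV_{n\alpha_i}$.

From now on, all fields $\Bbbk$ satisfy the hypothesis of Theorem C(a). Let $\mathcal S$ denote $U$, or $S_\Bbbk$, or the image $\overline U$ of $U\otimes\Bbbk$ in $S_\Bbbk$. We keep the notation $V_\gamma$ after base change. Each of these algebras has the following properties:

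- It contains every $V_{n\alpha_i}$, and its elements vanish on wheels.
- Each $\mathcal S_\gamma$ is an ideal of the ring $V_\gamma$.
- The coefficients of $f\in\mathcal S$ with respect to any one variable lie in $\mathcal S$.

For $S_\Bbbk$ this is clear. For $U$ and $\overline U$, the last two properties pass from $f,g$ to $f*g$ by the product formula. For the last one, expand the $\zeta$-factors at infinity in the chosen variable.

Fix $i\in I$ and put $t=v_i$, $[n]=[n]_t$. For $y$ of colour $j\ne i$, put $a=a(y)=-a_{ij}$ and define points $x_n=x_n(y)=t^{a+2-2n}y$ of colour $i$. If $a>0$, then
$$\zeta(x_1,y)=\zeta(x_{n+1},x_n)=\zeta(y,x_{a+1})=0.\tag{2.1}$$
For $0\le k\le a$ define
$$B_k(y)=\{y,x_1,\dots,x_k\},\qquad B'_k(y)=\{y,x_{k+2},\dots,x_{a+1}\},$$
and the nonzero quantities
$$\sigma_k(y)=(e_{j,0}*e_{i,0}^{(k)})(B_k(y)),\qquad \sigma'_k(y)=(e_{i,0}^{(a-k)}*e_{j,0})(B'_k(y)).$$
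For $a>0$ and $z$ of colour $i$, direct computation gives
$$\zeta(z,B_k(y))=\pm(z-x_{k+1}),\qquad \sigma_{k+1}/\sigma_k=\pm(t^{a-k}-t^{k-a})x_{k+1},\tag{2.2}$$
with the same sign in both formulas.

A *state* $\mathbf k$ is a word $(j_1,\dots,j_m)$ in $I\setminus\{i\}$ together with integers $0\le k_s\le a_s=-a_{ij_s}$. Take variables $y_s$ of colours $j_s$. Write $B^s=B_{k_s}(y_s)$ and $B_{\mathbf k}=\bigsqcup_sB^s$, and likewise with primes.

Let $M$ be the space of finitely supported families $(g_{\mathbf k})$ of rational functions in the $y_s$. Let $M_\gamma$ be the part where $B_{\mathbf k}$ has degree $\gamma$. Then $B'_{\mathbf k}$ has degree $s_i\gamma$. Define $\Phi:V_\gamma\to M_\gamma$ and $\Phi':V_{s_i\gamma}\to M_\gamma$ by
$$\Phi(f)_{\mathbf k}=\frac{f(B_{\mathbf k})}{\prod_s\sigma_{k_s}(y_s)\prod_{s<u}\zeta(B^s,B^u)}$$
and by the same formula with primes. Both maps send loop degree to ordinary degree.

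**Lemma 1.**

(a) $\mathcal S\cap\ker\Phi=\sum_{n\ge1}V_{n\alpha_i}*\mathcal S$ and $\mathcal S\cap\ker\Phi'=\sum_{n\ge1}\mathcal S*V_{n\alpha_i}$.

(b) Put $\mathcal S^n=\sum_{n'\ge n}V_{n'\alpha_i}*\mathcal S$. Then $P*f\mapsto P\otimes\Phi(f)$ gives an isomorphism $\mathcal S^n/\mathcal S^{n+1}\cong V_{n\alpha_i}\otimes\Phi(\mathcal S)$.

(c) Any finite subset of $\mathcal S_\gamma\cap\ker\Phi$ is killed by a map $\pi:\mathcal S_\gamma\to\mathcal S_\gamma$ that satisfies $\Phi\pi=\Phi$ and is linear over the symmetric Laurent polynomials in the variables of colours $\ne i$.

*Proof.* Let $Z$ be a set of $n$ free variables of colour $i$, and let $r_n(f)$ be the family of restrictions $f(Z,B_{\mathbf k})$. Let $G^n\subset\mathcal S_\gamma$ be the common kernel of $r_0,\dots,r_{n-1}$. Thus $G^1=\mathcal S_\gamma\cap\ker\Phi$, and $G^n=0$ for $n>\gamma_i$.

Take $P\in V_{n\alpha_i}$. By (2.1), a term in a restriction of $P*f$ vanishes if $P$ receives an entry of a string. Hence $P*f\in G^n$, and
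$$r_n(P*f)_{\mathbf k}=P(Z)\,f(B_{\mathbf k})\,\zeta(Z,B_{\mathbf k}).\tag{2.3}$$

Conversely, let $f\in G^n$ with $n\geq1$. For $z\in Z$ and $a_s>0$, the function $f(Z,B_{\mathbf k})$ vanishes at $z=x_{k_s+1}(y_s)$. If $k_s<a_s$, this is because $r_{n-1}(f)=0$. If $k_s=a_s$, it is a wheel condition. By (2.2), $f(Z,B_{\mathbf k})/\zeta(Z,B_{\mathbf k})$ is therefore a Laurent polynomial in $Z$.

For any $f\in\mathcal S_\gamma$, expand at $Z=\infty$ in monomial symmetric functions:
$$f(Z,X)/\zeta(Z,X)=\sum_\lambda m_\lambda(Z)f_\lambda(X),\qquad f_\lambda\in\mathcal S.$$
For a finite set $E$ of indices, put $\pi_{n,E}(f)=f-\sum_{\lambda\in E}m_\lambda*f_\lambda$. If $f\in G^n$, only finitely many $\Phi(f_\lambda)$ are nonzero. By (2.3), $\pi_{n,E}(f)\in G^{n+1}$ for all sufficiently large $E$.

Thus $G^n=\mathcal S^n_\gamma$. This proves (b) and the first half of (a). Composing the maps $\pi_{n,E}$ for $n=1,\dots,\gamma_i$, with each $E$ large enough, proves (c).

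The second half of (a) is the mirror argument. It uses that $\zeta(B'_k(y),z)$ is a unit times $z-x_{k+1}$ when $a>0$. ∎

## 3. The reflection

For $x,y$ of colours $j,l$, put
$$\rho(x,y)=\frac{\zeta(x,y)}{\zeta(y,x)}=\frac{v^{(\alpha_j,\alpha_l)}x-y}{x-v^{(\alpha_j,\alpha_l)}y}.$$
Extend $\zeta$ and $\rho$ bimultiplicatively to formal integer combinations of coloured points. Define additive maps $\delta$ and $T_i=1+\delta$ by
$$\delta[x]=-[x]-[t^{-2}x]\quad(\text{colour }i),\qquad \delta[y]=[x_2]+\dots+[x_{a+1}]\quad(\text{colour}\ne i).$$
The map $T_i$ is invertible, and $T_iB_k(y)=B'_k(y)$.

Let $|\cdot|$ denote total multiplicity. Checking on single points gives, for $z$ of colour $i$,
$$\rho(z,X)=t^{|\delta X|}\zeta(\delta X,z).\tag{3.1}$$
Hence $\rho(\delta X,Y)\rho(X,\delta Y)=\rho(\delta Y,\delta X)$, and so
$$\rho(T_iX,T_iY)=\rho(X,Y).\tag{3.2}$$

For each generator $e$ we have $\Phi(f*e)=R(e)\Phi(f)$ and $\Phi'(e*f)=L(e)\Phi'(f)$, where, for $j\ne i$,
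$$\begin{aligned}
(R(e_{i,r})g)_{\mathbf k}&=\sum_{s:\,k_s>0}[k_s]\,x^r\prod_{u>s}\rho(B^u,x)\;g_{\mathbf k-1_s},&&x=x_{k_s}(y_s),\\
(L(e_{i,r})g)_{\mathbf k}&=t^{-2r}\sum_{s:\,k_s<a_s}[a_s-k_s]\,x^r\prod_{u<s}\rho(B^u,x)\;g_{\mathbf k+1_s},&&x=x_{k_s+1}(y_s),\\
(R(e_{j,r})g)_{\mathbf k}&=\sum_{s:\,j_s=j,\ k_s=0}y_s^r\prod_{u>s}\rho(B^u,B^s)\;g_{\mathbf k\setminus s},\\
(L(e_{j,r})g)_{\mathbf k}&=\sum_{s:\,j_s=j,\ k_s=a_s}y_s^r\prod_{u<s}\rho(B^s,B^u)\;g_{\mathbf k\setminus s}.
\end{aligned}$$
Here $\mathbf k\setminus s$ omits the $s$-th block and its variable.

Indeed, (2.1) kills all other terms of the shuffle products. The normalizations produce the $\rho$-factors, and the identity $e_{i,0}^{(k-1)}e_{i,0}=[k]e_{i,0}^{(k)}$ produces the quantum integers. For $L$, we have removed the primes using (3.2), $[x_{k+2}]=T_i(-[x_{k+1}])$ and $[y]=T_iB_a(y)$.

The rings $V_\gamma$ and $V_{s_i\gamma}$ act on $M_\gamma$ by evaluation at $B_{\mathbf k}$ and at $T_iB_{\mathbf k}$. They give the same ring of operators. To see this, form the series $\prod_x(1-ux)$ for each colour. Those of either configuration are products of rescalings of those of the other and their inverses. We call these operators *tautological*.

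**Lemma 2.** Over $K$, the operators $L(e_{j,r})$ and $R(e_{l,r'})$ commute unless $j=l=i$. Put $\mathsf e_r=t^{2r}L(e_{i,r})$ and $\mathsf f_r=R(e_{i,r})$. Then
$$[\mathsf e_r,\mathsf f_{r'}]=\frac{\psi^+_{r+r'}-\psi^-_{r+r'}}{t-t^{-1}},$$
where $\sum_n\psi_n^\pm z^{-n}$ are the expansions of $\rho(B_{\mathbf k},z)$ at $\infty$ and $0$. The $\psi_n^\pm$ are tautological.

*Proof.* A term of $R$ removes a piece $P$ from a block $s$ and carries the factor $\prod_{u>s}\rho(B^u,P)$. A term of $L$ removes a formal piece $Q$ from a block $s'$ and carries the factor $\prod_{u<s'}\rho(Q,B^u)$. Here $Q$ is either $-[x_{k_{s'}+1}]$ or the whole block.

If $s<s'$, the mutual factor $\rho(Q,P)$ occurs exactly once in either order of composition. If $s>s'$, it occurs in neither. So the terms with $s\ne s'$ cancel in the commutator.

The conditions on $k_s$ allow $s=s'$ only when $j=l=i$. In that case (3.1) gives
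$$\rho(B_k(y),z)=t^{a-2k}\frac{(z-x_0)(z-x_{a+1})}{(z-x_k)(z-x_{k+1})}.$$
Its residues against $dz/z$ at $x_{k+1}$ and $x_k$ are $(t-t^{-1})[a-k][k+1]$ and $-(t-t^{-1})[k][a-k+1]$. So the commutator equals the sum of the residues of
$$\frac{z^{r+r'}\rho(B_{\mathbf k},z)}{t-t^{-1}}\,\frac{dz}{z}$$
away from $0$ and $\infty$. The residue theorem gives the formula. ∎

Let $U^f\subset U$ be the subalgebra generated by the $e_{j,0}^{(n)}$, $j\in I$.

**Proposition 3.** We have $\Phi(U)=\Phi'(U)=:N$ and $\Phi(U^f)=\Phi'(U^f)$. Thus $L$ and $R$ extend to a left and a right action of $U$ on $N$. For $u\in U_\mu$, $u'\in U_{\mu'}$ and $g\in N$,
$$[L(u'),R(u)]g\in\Big(\sum_{n\ge1}L(U_{\mu'-n\alpha_i})N\Big)\cap\Big(\sum_{n\ge1}R(U_{\mu-n\alpha_i})N\Big).\tag{3.3}$$

*Proof.* Write $\mathbf 1=\Phi(1)=\Phi'(1)$. Both $L(e_{i,r})$ and $R(e_{i,r})$ kill $\mathbf 1$. For $j\ne i$ and $a=-a_{ij}$, we claim that, up to powers of $t$,
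$$\Phi'(e_{j,r}^{(n)})=\Phi(e_{j,r}^{(n)}*e_{i,0}^{(na)}),\qquad \Phi(e_{j,r}^{(n)})=\Phi'(e_{i,0}^{(na)}*e_{j,r}^{(n)}).\tag{3.4}$$
Each identity involves a single state. Let $X^s=\{x_1(y_s),\dots,x_a(y_s)\}$, so that $\delta[y_s]=t^{-2}X^s$. Up to powers of $t$, the ratios of right side to left side are
$$\prod_{s<u}\big(\rho(X^s,y_u)\,\zeta(X^s,X^u)\big)^{-1}\qquad\text{and}\qquad\prod_{s<u}\frac{\rho(t^{-2}X^u,y_s)}{\zeta(t^{-2}X^s,t^{-2}X^u)}.$$
Both are powers of $t$, by (3.1) and the colour $i$ identity $\zeta(t^{-2}w,z)\zeta(z,w)=t^{-2}$. This proves (3.4).

By Lemma 2 and (3.4), $\Phi(U\otimes K)$ is stable under all $L(e_{j,r})$, and $\Phi'(U\otimes K)$ is stable under all $R(e_{j,r})$. So these two spaces coincide.

On this space, $\mathsf e_r,\mathsf f_r,\psi^\pm_n$ satisfy the Drinfeld relations of $U_t(L\mathfrak{sl}_2)$. The relations among the $\mathsf e$'s and among the $\mathsf f$'s hold because they come from left and right multiplication. The relations with $\psi^\pm$ follow from bimultiplicativity of $\rho$. The remaining relation is Lemma 2.

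We now use the triangular decomposition of Chari and Pressley [CP, Proposition 6.1]. It says that the Lusztig form of $U_t(L\mathfrak{sl}_2)$ over $\mathbb C[t^{\pm1}]$ is the tensor product of its negative, Cartan and positive parts. By the Chevalley involution, the opposite order works too.

The Cartan part is generated by $\psi_0^\pm$, Lusztig's binomials in $\psi^+_0$, and the elements $h_r/[r]$, where $h_r$ are the usual logarithmic Cartan generators. By (3.1), $h_r/[r]$ acts as $\frac{t^r}{r}\sum_{w\in\delta X}w^r$, where $X$ is the generic configuration. So the Cartan part acts through $V_\gamma\otimes_{\mathbb Z}\mathbb C$.

Take a product of an integral element of one half with an integral element of the other. Rewrite it in the opposite order as $\sum b\,h_{b,b'}\,b'$, where $b,b'$ run over $A$-bases of the halves. The Cartan elements $h_{b,b'}$ are unique.

By [CP], they act through polynomials with coefficients in $\mathbb C[v^{\pm1}]$. By the defining relations, these coefficients also lie in $A[(t^{2n}-1)^{-1}:n\ge1]$. By Gauss's lemma they lie in $A$. So the $h_{b,b'}$ act by tautological operators.

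Consequently, interchanging $L(V_{m\alpha_i})$ and $R(V_{m'\alpha_i})$ produces integral error terms in which both degrees drop by the same $n\alpha_i$, $n\geq1$. Tautological operators can be moved to the right past $L(U_\mu)$ or $R(U_\mu)$, since $U_\mu$ is an ideal of $V_\mu$. Commuting one generator at a time shows that $[L(u'),R(u)]$ lies in
$$\sum_{n\ge1}L(U_{\mu'-n\alpha_i})\,R(U_{\mu-n\alpha_i})\cdot(\text{tautological operators}),$$
and also in the same sum with the $L$ and $R$ factors in the opposite order.

Together with (3.4), this shows that $\Phi(U)$ is stable under left divided powers and $\Phi'(U)$ under right divided powers. Hence $\Phi(U)=\Phi'(U)$, and (3.3) follows.

The same argument applies to $U^f$. There one only needs the usual commutation formula for $\mathsf e_0^{(m)}$ and $\mathsf f_0^{(m')}$, whose Cartan terms act by scalars in $A$. ∎

## 4. Cuspidal quotients and Theorem A

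For a real linear functional $\theta$ on the root lattice, define an algebra
$$C^\theta=\bigoplus_{\theta(\gamma)=0}C^\theta_\gamma,\qquad C^\theta_\gamma=U_\gamma\Big/\sum_{\theta(\mu)>0}U_\mu*U_{\gamma-\mu}.$$

**Lemma 4.** Suppose $\theta(\alpha_i)>0$, and put $\theta'=\theta\circ s_i$. The relation $\Phi(u)=\Phi'(u')$ defines an algebra isomorphism $C^\theta\cong C^{\theta'}$ taking degree $\gamma$ to $s_i\gamma$.

*Proof.* By Lemma 1(a), $C^\theta_\gamma$ and $C^{\theta'}_{s_i\gamma}$ are the quotients of $N_\gamma$ by the degree $\gamma$ parts of
$$\sum_{\theta(\mu)<0}R(U_\mu)N\qquad\text{and}\qquad\sum_{\theta'(\mu')>0}L(U_{\mu'})N.$$
The first is spanned by vectors $R(u)L(u')\mathbf 1$ and the second by vectors $L(u')R(u)\mathbf 1$. In both cases $\theta'(\deg u')=-\theta(\deg u)>0$. Subtracting $n\alpha_i$ lowers $\theta$ and raises $\theta'$, so (3.3) shows that the two submodules agree.

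Now let $\Phi(u_k)=\Phi'(u_k')$ with $\theta(\deg u_k)=0$, for $k=1,2$. Modulo this submodule, (3.3) gives
$$\Phi(u_1*u_2)=R(u_2)L(u_1')\mathbf 1\equiv L(u_1')R(u_2)\mathbf 1=\Phi'(u_1'*u_2').\qquad∎$$

Repeated use of Lemma 4 makes $\theta$ antidominant. Then $C^\theta$ is just the subalgebra of $U$ in the colours $j$ with $\theta(\alpha_j)=0$. It follows, for every $\theta$, that $C^\theta_\gamma=0$ unless $\gamma$ lies in the lattice spanned by the roots in $\ker\theta$.

The convex order comes from a reduced word, with $\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$. Using fundamental coweights, put
$$\theta_p=-s_{i_1}\cdots s_{i_{p-1}}\sum_{j\ne i_p}\omega_j^\vee\quad(1\le p\le\ell),\qquad \theta_{\ell+1}=-\theta_0=\sum_j\omega_j^\vee.$$
Interpolate linearly to obtain $\theta_s$ for $s\in[0,\ell+1]$. Then $\theta_s(\beta_p)$ has the sign of $s-p$.

Let $\beta=\beta_p$. Apply Lemma 4 to $\theta_p$ along $i_1,\dots,i_{p-1}$. We obtain a surjective algebra homomorphism
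$$\phi:\bigoplus_nU_{n\beta}\longrightarrow C^{\theta_p}\cong H_\beta:=\bigoplus_nA[y_1^{\pm1},\dots,y_n^{\pm1}]^{\mathrm{sym}}.$$
Here $H_\beta$ is the rank one shuffle algebra for $\zeta_\beta(y,y')=(y-v_\beta^{-2}y')/(y-y')$. The map $\phi$ preserves loop degree. Its component $\phi_\beta:U_\beta\to A[y^{\pm1}]$ satisfies, for $P\in V_\beta$,
$$\phi_\beta(Pf)=P(X_\beta(y))\,\phi_\beta(f),\qquad X_\beta(y)=T_{i_1}^{-1}\cdots T_{i_{p-1}}^{-1}[y],\tag{4.1}$$
where $y$ has colour $i_p$. This follows by tracking the series $\prod_x(1-ux)$ through each reflection. These series are polynomials in $u$, so $X_\beta(y)$ has nonnegative multiplicities.

By Proposition 3, $\phi_\beta(U^f_\beta)=A$. By Lusztig's PBW theorem [L, Chapter 41], $U^f_\beta$ is spanned over $A$ by $E_\beta$ and ordered monomials beginning with a root smaller than $\beta$. The latter are killed by $\phi_\beta$. Hence
$$\phi_\beta(E_\beta)\in A^\times.\tag{4.2}$$

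Put $J_p=\sum_{p'<p,\ n\ge1}U_{n\beta_{p'}}*U$.

**Lemma 5.** If $\mu\ne0$ and $\theta_s(\mu)\ge0$ for some $s<p$, then $U_\mu\subset J_p$. In particular this holds if $\theta_p(\mu)>0$, and the kernel of $\phi$ on $U_{n\beta_p}$ is $J_p\cap U_{n\beta_p}$.

*Proof.* We may assume $U_\mu\neq0$, and we induct on the height of $\mu$. Decreasing $s$, we may assume $\theta_s(\mu)=0$. If $s$ is an integer and $\mu\in\mathbb N\beta_s$, we are done. Otherwise $C^{\theta_s}_\mu=0$, so $U_\mu=\sum U_{\mu'}*U_{\mu-\mu'}$ with $\theta_s(\mu')>0$. Each $\mu'$ has smaller height, and induction applies. ∎

We next recall the Drinfeld coproduct in shuffle form. Split the variables into blocks $X^1,\dots,X^m$, and expand
$$\Delta f=f(X^1,\dots,X^m)\Big/\prod_{s<u}\zeta(X^s,X^u)$$
in the region $|X^1|\gg\dots\gg|X^m|$. By the product formula, $\Delta(f*g)$ is obtained from
$$\Delta f(Y^1,\dots,Y^m)\;\Delta g(Z^1,\dots,Z^m)\prod_{s>u}\rho(Y^s,Z^u)\tag{4.3}$$
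by taking the shuffle product in each block, with $Y^s$ to the left of $Z^s$, and summing over the possible degrees.

By induction, for $f\in U$ each multihomogeneous component of $\Delta f$ lies in $U^{\otimes m}$. The same statements hold for the opposite expansion.

For a Kostant partition $\mathbf n$, use the blocks of §1. Let $\phi_{\mathbf n}(f)$ be the result of applying $\phi_\beta$ in each block of $\Delta f$. For $f\in U$, this is a series in the $y_s$ with coefficients in $A$.

**Lemma 6.** Let $f=f_1*\dots*f_\ell$ with $f_p\in U_{m_p\beta_p}$, and let $\mathbf n$ have the same total degree as $\mathbf m=(m_p)$. If $\mathbf m>\mathbf n$ lexicographically, then $\phi_{\mathbf n}(f)=0$. If $\mathbf m=\mathbf n$, then
$$\phi_{\mathbf n}(f)=\prod_p\frac{\phi(f_p)(y_{p,1},\dots,y_{p,n_p})}{\prod_{s<u}\zeta_{\beta_p}(y_{p,s},y_{p,u})}.$$

*Proof.* Consider a nonzero term arising from (4.3). Suppose $f_1,\dots,f_{p-1}$ exactly fill the blocks of degrees $\beta_1,\dots,\beta_{p-1}$. Then the pieces of $f_p$ are the leftmost factors in the remaining blocks.

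By Lemma 5, a leftmost piece of degree $\mu\ne0$ in a block of degree $\beta_{p'}$ has $\theta_p(\mu)\le0$, with strict inequality if $p'>p$. These values sum to zero. So all of $f_p$ goes into blocks of degree $\beta_p$. Thus $m_p\le n_p$, and if equality holds then $f_p$ fills those blocks.

This proves the first statement and reduces the second to a single root $\beta=\beta_p$.

For a single root, (4.3) shows that both sides kill $U_\mu*U$ whenever $\theta_p(\mu)>0$. Since $H_\beta\otimes K$ is generated in degree one, it suffices to treat $g_1*\dots*g_n$ with all $g_s\in U_\beta$.

As above, in a nonzero term every piece has $\theta_p=0$. Since $C^{\theta_p}$ is supported on $\mathbb N\beta$, each $g_s$ goes whole into one block. By (3.2),
$$\rho(X_\beta(y),X_\beta(y'))=\zeta_\beta(y,y')/\zeta_\beta(y',y).$$
So (4.3) becomes the rank one shuffle product divided by $\prod_{s<u}\zeta_\beta(y_s,y_u)$. ∎

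**Proposition 7.** Let $W_p\subset\bigoplus_nU_{n\beta_p}$ be graded submodules that $\phi$ maps isomorphically onto $H_{\beta_p}$. Then multiplication $W_1\otimes\dots\otimes W_\ell\to U$ is bijective. The same holds over $K$.

*Proof.* For injectivity, apply $\phi_{\mathbf m}$ to a relation, where $\mathbf m$ is the lexicographically smallest partition that occurs, and use Lemma 6.

For surjectivity, we show that $U=W_p\cdots W_\ell+J_p$ by descending induction on $p$. The case $p=\ell+1$ is clear. The statement for $p+1$ reads
$$U=W_{p+1}\cdots W_\ell+\sum_{n\ge1}U_{n\beta_p}*U+J_p.$$
Lemma 5 gives $U_{n\beta_p}*J_p\subset J_p$ and $U_{n\beta_p}\subset W_p+J_p$. Substitute the displayed equality into itself repeatedly, which terminates in each degree. This gives the statement for $p$. Finally, $J_1=0$. ∎

**Proof of Theorem A.** (b) Multiplying by $x^{r_i}$ for each variable $x$ of each colour $i$ is an automorphism of $U$, and it takes $E_\beta$ to $e_\beta(r)$. So the divided powers of $e_\beta(r)$ lie in $U$. By (4.1) and (4.2), $\phi_\beta(e_\beta(r))\in A^\times y^r$. Now apply the rank one basis and Proposition 7.

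(a) By homogeneity, $\phi_\beta(e_\beta(r))\in Ay^r$. As in (b), it suffices to show that it is nonzero. If it were zero, then $e_\beta(r)\in J_p$, where $\beta=\beta_p$.

Apply the standard classical limit $U\to U(\mathfrak n_+[z^{\pm1}])$, given by $v\mapsto1$ and $e_{i,r}\mapsto e_i\otimes z^r$. The roots smaller than $\beta$ span a subalgebra $\mathfrak n_{<\beta}$. By the classical PBW theorem, the image of $J_p$ lies in $\mathfrak n_{<\beta}[z^{\pm1}]\,U(\mathfrak n_+[z^{\pm1}])$, and this space meets $\mathfrak g_\beta\otimes z^r$ in zero. This contradicts the hypothesis on the bracketing. ∎

## 5. Proof of Theorem B

Let $\mathfrak p$ be a height one prime of $A$, and let $f\in U\otimes K=S_K$. We claim that
$$f\in U\otimes A_{\mathfrak p}\iff\text{every }\phi_{\mathbf n}(f)\text{ has coefficients in }A_{\mathfrak p}.\tag{5.1}$$
The forward implication follows from the integrality of $\phi_{\mathbf n}$ on $U$.

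Conversely, expand $f$ in the basis of Theorem A(b). Suppose some coefficient is not in $A_{\mathfrak p}$, and let $\mathbf m$ be the smallest partition with such a coefficient. In $\phi_{\mathbf m}(f)$, smaller partitions contribute integrally and larger ones contribute zero. By Lemma 6, $\mathbf m$ itself contributes nonintegrally, because the $\zeta_\beta$ expand as invertible series over $A$. This proves (5.1).

Since $U$ is free, $U=\bigcap_{\mathfrak p}U\otimes A_{\mathfrak p}$. Residues within blocks commute with the expansion defining $\Delta$. So it remains to prove part (a) together with the identity
$$\operatorname{Res}_\beta\,\omega(f)=c_\beta\,\phi_\beta(f),\tag{5.2}$$
where we may multiply $\phi_\beta$ by a unit and rescale $y$ by a power of $v$. We induct on the height of $\beta$. The case of a simple root follows from (4.1) and (4.2).

**Step 1: the two smallest Kostant partitions of $\beta$ are $(\beta)$ and $(\alpha,\alpha')$.** Take a partition with at least two parts and smallest part $\gamma_1$. By convexity, $\gamma_1<\beta$. Some part $\gamma$ has $(\beta,\gamma)>0$, so $\beta-\gamma$ is a positive root. Both $\gamma$ and $\beta-\gamma$ are at least $\gamma_1$, and the smaller of them is less than $\beta$. Hence $\gamma_1\le\alpha$.

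If $\gamma_1=\alpha$, the remaining parts form a partition of $\alpha'$, and the smallest such partition is $(\alpha')$.

**Step 2: there is at most one pole.** Put $G(f)=(\phi_\alpha\otimes\phi_{\alpha'})\Delta f$. By induction, this is the rational function
$$G(f)=(\operatorname{Res}_\alpha\otimes\operatorname{Res}_{\alpha'})\omega(f)/(c_\alpha c_{\alpha'}).$$
Its poles with $yy'\ne0$ lie on lines $y'=v^ky$. The kernel of $\phi_\beta$ is spanned by the basis monomials of types other than $(\beta)$. By Step 1 and Lemma 6, $G(f)$ is a Laurent polynomial whenever $\phi_\beta(f)=0$.

Since $\alpha,\alpha'$ are linearly independent, there are linear forms $P,P'\in V_\beta\otimes K$ with values $y,y'$ on $X_\alpha(y)+X_{\alpha'}(y')$. Indeed, the vectors of colourwise sums of $X_\alpha(1)$ and $X_{\alpha'}(1)$ specialize to $\alpha$ and $\alpha'$ at $v=1$.

Let $\kappa,\kappa'$ be the values of $P,P'$ on $X_\beta(1)$. Then $\phi_\beta$ kills $(\kappa'P-\kappa P')f$, so $(\kappa'y-\kappa y')G(f)$ is a Laurent polynomial for every $f$. If $\kappa=\kappa'=0$, the same argument with $P$ shows that $G(f)$ is always a Laurent polynomial. So there is at most one pole. It is simple, and its position does not depend on $f$.

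**Step 3: the residue of $G(E_\beta)$.** Give the dual of Lusztig's algebra $\mathbf f=U_v^+(\mathfrak g)$ the product dual to the coproduct with twist $v^{-(\cdot,\cdot)}$. We use [BKM, Theorem 4.2], whose order is opposite to ours. It states that if no pair of roots $\gamma+\gamma'=\beta$ has $\alpha<\gamma<\gamma'<\alpha'$, then the dual PBW root vectors satisfy
$$E^*_{\alpha'}E^*_\alpha-v^{-(\alpha,\alpha')}E^*_\alpha E^*_{\alpha'}=v^{-\nu}\big(1-v^{2(\nu-(\alpha,\alpha'))}\big)E^*_\beta.$$
Our pair qualifies by maximality of $\alpha$. By the argument for (4.2), each $\phi_\gamma$ restricts on $U^f_\gamma$ to a unit times $E^*_\gamma$.

In the two expansions of (4.3), the $\rho$-factors tend to $v^{-(\cdot,\cdot)}$ and $v^{(\cdot,\cdot)}$ respectively. So on $U^f$ their leading terms are the coproducts with these two twists. Up to a common unit, the limits of $G(E_\beta)$ at $y'=0$ and $y'=\infty$ are therefore
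$$(E_\alpha^*E_{\alpha'}^*)(E_\beta)\qquad\text{and}\qquad v^{(\alpha,\alpha')}(E_{\alpha'}^*E_\alpha^*)(E_\beta).$$
Their difference is a unit times $1-v^{2(\nu-(\alpha,\alpha'))}$. This is nonzero, since $\nu-(\alpha,\alpha')>0$ whenever $\alpha+\alpha'$ is a root. So the pole exists, which defines $k_\beta$. By the residue theorem, $\operatorname{Res}_\beta\omega(E_\beta)\in A^\times c_\beta$.

**Step 4: comparison with $\phi_\beta$.** The functional $\operatorname{Res}_\beta\omega$ preserves loop degree and factors through $\phi_\beta$. Write its value as $\lambda_ry^r$ when $\phi_\beta(f)=y^r$. By Step 3, $\lambda_0\in A^\times c_\beta$.

This functional is $V_\beta$-linear for evaluation at $X^*(y)=X_\alpha(y)+X_{\alpha'}(v^{k_\beta}y)$. Multiplying by $P$ gives $\kappa\lambda_{r+1}=\lambda_r$. Hence $\kappa\ne0$ and $\lambda_r=\lambda_0\kappa^{-r}$. Multiplying by arbitrary homogeneous elements of $V_\beta$ gives $X_\beta(1)=X^*(\kappa)$, so $\kappa\in v^{\mathbb Z}$. This proves (5.2) and Theorem B. ∎

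## 6. Proof of Theorem C

In both parts we induct on the height of $\gamma\ne0$. Since $(\gamma,\gamma)>0$, we can choose $i$ with $\lambda=\langle\gamma,\alpha_i^\vee\rangle>0$.

### Injectivity

If injectivity holds in degree $\mu$, then Lemma 1(a), applied to $U$ and to $\overline U$, shows that specialization embeds $\Phi(U_\mu)\otimes\Bbbk$ and $\Phi'(U_\mu)\otimes\Bbbk$ into the space $M$ over $\Bbbk$.

Hence $N_{\gamma-n\alpha_i}\otimes\Bbbk$ embeds for all $n\ge1$. It also embeds for $n=0$, because $N_\gamma=\Phi'(U_{s_i\gamma})$ and $s_i\gamma$ has smaller height. By Lemma 1(b), the map $U_\gamma\otimes\Bbbk\to\overline U_\gamma$ is injective on every graded piece of a finite filtration. This proves (a).

### Surjectivity

We may assume that $\Bbbk$ is algebraically closed. For $P\in V_{n\alpha_i}$, (2.1) gives $\Phi'(P*f)=L(P)\Phi'(f)$, where
$$(L(P)g)_{\mathbf k}=\sum_{\mathbf k'\ge\mathbf k,\ |\mathbf k'-\mathbf k|=n}P(B'_{\mathbf k}\setminus B'_{\mathbf k'})\,\kappa_{\mathbf k\mathbf k'}\,g_{\mathbf k'}.\tag{6.1}$$
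The coefficients $\kappa_{\mathbf k\mathbf k'}$ do not depend on $P$, and they are the specializations of the corresponding coefficients over $K$.

For a fixed word, this identity holds for every symmetric Laurent polynomial $f$ in the colour $i$ variables with coefficients in $\Bbbk(y_1,\dots,y_m)$. By interpolation, $\Phi'$ maps such polynomials onto that word's part of $M$. So $L(P*P')=L(P)L(P')$ on all of $M$. The operators $R(P)$ are defined in the same way.

On $M_\gamma$ we have
$$\sum_{n\ge0}(-1)^n{\lambda-1+n\brack n}R(e_{i,0}^{(n)})\,L(e_{i,0}^{(n)})=0.\tag{6.2}$$
It suffices to check this over $K$. By Lemma 2, each word's part of $M$ is a finite-dimensional $U_t(\mathfrak{sl}_2)$-module over $K(y_1,\dots,y_m)$, in which $M_\gamma$ has weight $-\lambda$.

On a vector $k$ steps below the top of a simple module, $\mathsf f_0^{(n)}\mathsf e_0^{(n)}$ acts by ${k\brack n}{k-\lambda+n\brack n}$. The product ${\lambda-1+n\brack n}{k-\lambda+n\brack n}$ is a linear combination of the $t^{nj}$ with $j=1-k,3-k,\dots,k-1$. For each such $j$, the binomial theorem gives $\sum_n(-1)^n{k\brack n}t^{nj}=0$. This proves (6.2).

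**Claim.** $L(P)$ preserves $\Phi(S_\Bbbk)$ for every $P\in V_{n\alpha_i}$.

Given the Claim, (6.2) and Lemma 1(a) yield
$$S_{\Bbbk,\gamma}=\sum_{n\ge1}\big(S_{\Bbbk,\gamma-n\alpha_i}*V_{n\alpha_i}+V_{n\alpha_i}*S_{\Bbbk,\gamma-n\alpha_i}\big),$$
and (b) follows by induction. We prove the Claim in four steps.

**Step 1: the case $n=1$.** For $f\in S_\Bbbk$ and $z$ of colour $i$, let $D_rf$ be the constant term at $z=\infty$ of $z^rf(z,X)/\zeta(z,X)$, minus its constant term at $z=0$. Then $D_rf\in S_\Bbbk$.

At $X=B_{\mathbf k}$, the only poles away from $0$ and $\infty$ are at $z=x_{k_s+1}(y_s)$. The wheel conditions remove those with $k_s=a_s$. Summing residues with (2.2) gives
$$\Phi(D_rf)=(t-t^{-1})\,t^{2r}L(e_{i,r})\Phi(f).$$
So the Claim holds for $n=1$. It therefore holds for all $P$ in the ideal $\mathcal J\subset V_{n\alpha_i}$ spanned by the products $e_{i,r_1}*\dots*e_{i,r_n}$.

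**Step 2: the zeros of $\mathcal J$.** Let $\partial$ be the symmetrization operator $g\mapsto\operatorname{Sym}\big(g/\prod_{a<b}(z_a-z_b)\big)$, and put $\Pi=\prod_{a<b}(z_a-t^{-2}z_b)$. Then
$$\mathcal J=\partial\big(\Pi\cdot\Bbbk[z_1^{\pm1},\dots,z_n^{\pm1}]\big).$$
The pairing $(g,h)\mapsto\partial(gh)$ is perfect over the ring of symmetric functions, by the duality of Schubert polynomials. So if $\mathcal J$ vanishes at a multiset $Z$, then $\Pi$ vanishes at every ordering of $Z$.

This forces $Z$ to contain a full $t^{2\mathbb Z}$-orbit. Otherwise we could order $Z$ so that each $w$ precedes $t^{-2}w$, and $\Pi$ would not vanish.

Fix the degree in the colours $\ne i$, and let $\Lambda$ be the ring of symmetric Laurent polynomials in those variables $Y$. Put
$$\Omega(Y)=\{x_m(y):y\in Y,\ 2\le m\le a(y)+1\}.$$
Call $Y$ *bad* if $\Omega(Y)$ contains a full $t^{2\mathbb Z}$-orbit.

The variety $\{(Y,Z):Z\subset\Omega(Y)\}$ is finite over $\operatorname{Spec}\Lambda$. Let $\mathcal I\subset\Lambda\otimes V_{n\alpha_i}$ be its ideal, and put $\mathfrak b=\Lambda\cap(\mathcal I+\Lambda\otimes\mathcal J)$. By finiteness, $\mathfrak b$ vanishes only at bad points. By (6.1), elements of $\mathcal I$ act by zero. Hence, for every $P\in V_{n\alpha_i}$,
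$$\mathfrak b\,L(P)\,\Phi(S_\Bbbk)\subset\Phi(S_\Bbbk).\tag{6.3}$$

**Step 3: the bad locus has codimension at least two and contains the projection of no wheel locus.** If $q$ is not a root of unity, the bad locus is empty. Otherwise let $o>2d$ be the order of $q^2$, and split $Y$ into classes modulo the finite group $q^{\mathbb Z}$. An orbit in $\Omega(Y)$ comes from a single class.

Outside codimension two, every class has at most two entries. At a general point of the projection of a wheel locus, every class is a singleton or the part of the wheel of colours $\ne i$. We check that none of these classes produces an orbit.

*Case $t=q$.* An orbit has $o>2d$ elements. Two entries of $Y$ contribute at most $2d$ points to $\Omega(Y)$.

Consider a wheel with $1-a_{jl}$ entries of colour $j$ and one of colour $l$. At most one of its colours contributes, since the Dynkin diagram has no triangles. So it contributes at most $d$ points, or else $(-a_{ij})(1-a_{jl})$ points. The latter number is at most $2d$, because $-a_{ij}>1$ forces $a_{jl}=-1$.

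*Case $t=q^d$ with $d>1$.* An orbit has at least three elements, and each entry contributes at most one point. The only remaining possibility is an orbit contained in a string $w,q^2w,\dots,q^{2d}w$.

Such an orbit would contain some $q^{2m}w$ with $1\le m\le d$, and hence $q^{2(m+d)}w$. This point is not in the string, because $d<m+d\le 2d<o$.

**Step 4: lifting.** Let $g\in L(P)\Phi(S_\Bbbk)$ be homogeneous, and let $b_1,\dots,b_m$ be nonzero generators of $\mathfrak b$. By (6.3), $b_ag=\Phi(f_a)$ for some $f_a\in S_\Bbbk$.

Choose $\pi$ as in Lemma 1(c), killing all the elements $b_af_{a'}-b_{a'}f_a$. Then $h=\pi(f_a)/b_a$ does not depend on $a$.

By Step 3, the $b_a$ have no common factor, so $h$ is a Laurent polynomial. Also by Step 3, on each wheel locus some $b_a$ is not identically zero. Since the locus is irreducible and $b_ah\in S_\Bbbk$, the function $h$ vanishes on it. Thus $h\in S_\Bbbk$ and $\Phi(h)=g$. This proves the Claim and Theorem C. ∎

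## 7. Proof of Corollary D

*Necessity.* The order of vanishing at $(q,X)$ is a valuation. Since $q^2=1$, a factor $\zeta(x,x')$ of equal colours has order zero. A factor of adjacent colours has order one if $x=qx'$ at $X$, and order zero otherwise, in either order of its arguments.

Every term of a product of divided powers contains one such factor for each pair of variables of adjacent colours. This gives the required vanishing.

*Sufficiency.* Let $\mathfrak p\ne(v\pm1)$ be a height one prime of $A$. Theorem C(a), applied to its residue field, shows that $U\otimes A_{\mathfrak p}$ is saturated in $V\otimes A_{\mathfrak p}$. Hence $f\in U\otimes A_{\mathfrak p}$.

Now let $\varepsilon=v-q$ with $q=\pm1$. In types $ADE$ we have $c_\beta=(1-v^2)^{\operatorname{ht}\beta-1}$. By (5.1) and (5.2), we must show that $\operatorname{Res}_{\mathbf n}\omega(f)$ is divisible by one factor of $\varepsilon$ for each residue taken.

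Suppose the variable $z_a$ is eventually specialized to $v^{\kappa_a}y_s$. Substitute $z_a=v^{\kappa_a}y_s(1+\varepsilon u_a)$, with $u_a=0$ for the first variable of each block. Let $\mathcal O$ be the localization of $\mathbb Q[v,y_1,y_2,\dots]$ at $(\varepsilon)$. Let $\mathcal R$ be obtained from $\mathcal O[u]$ by inverting the nonzero differences $u_a-u_b$ and all polynomials with unit constant term.

Each form $z_a-v^kz_b$ is a unit of $\mathcal R$, or $\varepsilon$ times such a unit. Hence $\prod_{a<b}\zeta(z_a,z_b)$ is $\varepsilon^e$ times a unit. Here $e$ is the number of pairs counted in the corollary at $X=(q^{\kappa_a}y_s)_a$, for generic $y$.

By hypothesis, $\varepsilon^e$ divides $f$ after the substitution. So $\omega(f)\in\mathcal R$. Each residue is taken along some $u_b=u_a$, and this operation preserves $\mathcal R$. Each measure $dz_b/z_b=\varepsilon\,du_b/(1+\varepsilon u_b)$ supplies one factor of $\varepsilon$. ∎
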